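\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fT}{\mathfrak T}
\newcommand{\Ghol}{\Gamma_{\mathrm{hol,ns}}}
\newcommand{\Gcon}{\Gamma_{\mathcal C^0,\mathrm{ns}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
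\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The optimal range in an h-principle]{The optimal range in the h-principle for complements of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aumonier's h-principle compares, in homology, non-singular algebraic sections of a positive vector bundle with continuous sections of a jet bundle. We enlarge the range in which it holds and show that the new bound is attained. For smooth hypersurfaces of degree $d$ in a variety of dimension $n$, the range grows like $(2n-1)d/2$ instead of $d/2$. On $\bP^n$, with $n\geq3$ and $d$ large, we find the exact degree at which the comparison fails. We also obtain the optimal range in Segal's theorem for holomorphic maps between projective spaces.
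\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out how far the h-principle for non-singular holomorphic sections holds.

Let $\cL$ be a very ample line bundle on a smooth projective complex variety $X$ of dimension $n$. The equations of smooth hypersurfaces form an open subset $\Ghol(\cL^d)$ of the space of sections of $\cL^d$. The first jet of such an equation is a nowhere vanishing section of $J^1\cL^d$. Aumonier \cite{Aum25} proved that the resulting map to the space of all continuous nowhere vanishing sections is a homology isomorphism in degrees $*<\frac{d-1}{2}$.

His theorem applies more generally to a vector bundle $\cE$ and a closed subset $\fT\subset J^r\cE$ of forbidden jets. It concerns the jet map
\[
j^r\colon\Ghol(\cE)\longrightarrow\Gcon(J^r\cE)
\]
from holomorphic sections whose jets avoid $\fT$ to continuous sections avoiding $\fT$. We write $\kappa$ for the lowest degree in which the relative integral homology of this map is non-zero. Thus $j^r$ is a homology isomorphism in degrees $*<\kappa-1$ and is onto in degree $\kappa-1$, and this statement is false with $\kappa+1$ in place of $\kappa$.

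Put $N=\lfloor\frac{d-r}{r+1}\rfloor$. If $\cE$ is $d$-jet ample and $\fT$ has real codimension $c\geq 2n+2$, then \cite[Theorem 2.13]{Aum25} gives an isomorphism in degrees $*<(c-2n-1)(N+1)-1$. The term $-2n$ accounts for the motion of each singular point in $X$. We show that it can be replaced by $-2$, as if $X$ were a curve.

\begin{theorem}[see Theorem~\ref{thm:main} for full generality]\label{thm:intro}
Let $\cE=\cF\otimes\cL^d$ with $\cF$ globally generated, and assume $N\geq1$. Let $\fT\subset J^r\cE$ be a closed subvariety whose fibres have real codimension at least $c\geq2n+2$. Then
\[
\kappa\geq(c-3)(N+1)-4(n-1).
\]
\end{theorem}

The gain is $2(n-1)(N-1)$ degrees. Theorem~\ref{thm:intromaps} below shows that the bound is attained for all $n$, all $N$ and all even $c$. In Section~\ref{sec:statement} we also treat conditions whose fibres jump in dimension, and we multiply the slope by the least degree of a curve in $X$.

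\subsection{Motivations and applications}

Vakil and Wood \cite{VW15} conjectured that the rational cohomology of $\Ghol(\cL^d)$ stabilises. Tommasi \cite{Tom14} proved this for $\bP^n$ in degrees $*<\frac{d+1}{2}$, and the general case was settled in \cite{Aum25} and by Das and Howe \cite{DH24}. The integral range $*<\frac{d-1}2$ is still the one used in \cite{Aum26}, where it is said to be probably not optimal. Our first application finds the optimal one.

\begin{theorem}[see Example~\ref{ex:hyp} and Theorem~\ref{thm:hyp}]
For $d\geq3$, the jet map on $\Ghol(\cL^d)$ is an isomorphism in integral homology in degrees
\[
*\leq(2n-1)\left\lfloor\tfrac{d-3}{2}\right\rfloor.
\]
If $X=\bP^n$ with $n\geq3$, $\cL=\cO(1)$ and $d$ is large, then
\[
\kappa=(2n-1)\left\lfloor\tfrac{d-1}{2}\right\rfloor+(-1)^d.
\]
\end{theorem}

We obtain a similar exact formula for every variety of dimension at least $3$ containing a line. For plane curves of large degree we determine $\kappa$ up to an error of $3$.

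The closest earlier work is that of I.~Banerjee \cite{Ban24}. He showed that in the Grothendieck ring of varieties the error term is governed by points on curves of low degree, and that it improves with $n$. We owe this idea to him. He also states, without including a proof, that the rational range for $\bP^n$ can be raised to $nd/2$. Our integral range exceeds this for $n\geq 2$ and large $d$, and with rational coefficients it can be doubled.

\begin{theorem}[see Section~\ref{sec:rational}]\label{thm:introQ}
There is a constant $b(n)$ such that $\Ghol(\bP^n,\cO(d))$ has the rational cohomology of $\mathrm{GL}_{n+1}(\bC)$ in degrees $*<(2n-1)d-b(n)$.
\end{theorem}

Our last application concerns holomorphic maps $\bP^n\to\bP^m$ of degree $d$. Segal \cite{Seg79} compared them with continuous maps when $n=1$, and Mostovoy \cite{Mos06,Mos12} did so for all $n\leq m$. The range given in \cite{Aum24} is $*<(2m-2n+1)d+2(m-n)$.

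\begin{theorem}[see Theorem~\ref{thm:maps}]\label{thm:intromaps}
Let $1\leq n\leq m$ and $d\geq1$. The first non-zero relative homology group of $\mathrm{Hol}_d(\bP^n,\bP^m)\subset\mathrm{Map}_d(\bP^n,\bP^m)$ is in degree exactly
\[
(2m-1)(d+1)-4(n-1).
\]
\end{theorem}

Three questions are left open. We do not improve on \cite{Aum25} for bundles that are only assumed to be jet ample. We do not prove sharpness on varieties without lines. Finally, we do not expect Theorem~\ref{thm:introQ} to be optimal, as the motivic error term in \cite{Ban24} comes from plane cubics.

\section{Statement of the main theorem}\label{sec:statement}

Throughout, $X\subset\bP^M$ is a connected smooth projective variety of complex dimension $n\geq1$, embedded by $\cL$. Degrees of curves refer to this embedding. We regard $X$, its algebraic vector bundles and all Grassmannians as real semi-algebraic spaces \cite{BCR}. Dimensions of semi-algebraic sets and ranks of bundles are real unless decorated by $\bC$, and $\dim\emptyset=-\infty$. Coefficients are integral unless specified.

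We write $J=J^r\cE$ for the jet bundle, whose fibre at $x$ is $\cE_x/\mathfrak m_x^{r+1}\cE_x$. For a finite set $B\subset X$, we write $J_B$ for the product of the fibres at the points of $B$.

\begin{definition}[Compare \cite{Aum25}]
A closed semi-algebraic subset $\fT\subset J$ is an \emph{admissible Taylor condition} if its \emph{excess codimension} $e=\rk J-\dim\fT$ is at least $2$. For an integral curve $C\subset X$ we put
\[
e(C)=\rk J-\dim\fT|_C\geq e.
\]
A section $s$ of $J$ is \emph{singular} at $x$ if $s(x)\in\fT$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cE=\cF\otimes\cL^d$ with $\cF$ globally generated, let $r\geq0$, and assume $N=\lfloor\frac{d-r}{r+1}\rfloor\geq1$. Let $\fT\subset J^r\cE$ be an admissible Taylor condition.
\begin{enumerate}
\item If every fibre of $\fT$ has codimension at least $c\geq2n+2$, then
\[
\kappa\geq(c-3)(N+1)-4(n-1).
\]
\item Let $\sigma\geq1$ be an integer with $(e(C)-1)\deg C\geq\sigma$ for all integral curves $C\subset X$. Then $\kappa\geq\sigma N-b$, where $b$ depends only on $X$, $\cL$ and $\sigma$.
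\end{enumerate}
\end{theorem}

\begin{example}\label{ex:hyp}
For smooth hypersurfaces, $\cE=\cL^d$, $r=1$ and $\fT$ is the zero section, so $c=2n+2$ and $e(C)=2n$. Part (1) gives $\kappa\geq(2n-1)(N-1)+2$ with $N=\lfloor\frac{d-1}2\rfloor$. If all curves in $X$ have degree at least $\delta$, part (2) gives $\kappa\geq(2n-1)\delta d/2-O(1)$.
\end{example}

\subsection{Outline of the paper}

As in \cite{Aum25}, we resolve the discriminant following Vassiliev, and we reach continuous sections by the Stone--Weierstrass theorem following Mostovoy. The simplicial resolution used there must be truncated as soon as one configuration of points fails to impose independent conditions. In Section~\ref{sec:resolution} we use instead a variant of the conical resolutions of \cite{Vas99,Gor05}, made of Hermitian operators and filtered by rank. A stratum then depends only on the span of a configuration in a Veronese embedding. Section~\ref{sec:strata} shows that only spans containing an extra point of $X$ contribute, and Section~\ref{sec:circuits} shows that those are rare. We prove the main theorem in Section~\ref{sec:comparison}. In Section~\ref{sec:applications} we isolate the contribution of lines and deduce the sharpness statements.

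\section{Resolution of singularities}\label{sec:resolution}

\subsection{Cohomological dimension}

For a locally compact semi-algebraic set $Z$, let $\cd Z\leq\dim Z$ be the largest $j$ with $H^j_c(Z)\neq0$. If there is none, we put $\cd Z=-\infty$ and call $Z$ \emph{negligible}. Any product with $[0,\infty)$ is negligible.

Let $Z\to T$ be a continuous semi-algebraic map with fibres $Z_\tau$. The \emph{contribution} of a semi-algebraic subset $\Phi\subset T$ is
\[
\con(\Phi)=\max_j\big(j+\dim\{\tau\in\Phi\mid\cd Z_\tau=j\}\big).
\]
The sets in this formula are semi-algebraic by Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}. The contribution of a finite union is the maximum of the contributions.

\begin{lemma}\label{lem:cd}
The following hold, also with coefficients in a field.
\begin{enumerate}
\item For $Z'\subset Z$ closed, $\cd Z\leq\max(\cd Z',\cd(Z-Z'))$. If $\cd(Z-Z')\leq j$, then $H^j_c(Z)\to H^j_c(Z')$ is onto.
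\item We have $\cd Z\leq\con(T)$.
\item If $B\to\Phi$ is a semi-algebraic map and $\cd Z_\tau\leq p+\dim B_\tau$ for all $\tau\in\Phi$, then $\con(\Phi)\leq p+\dim B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the long exact sequence of the pair. For the second, triangulate $T$ so that $Z$ is a product over each open simplex, and filter $Z$ by the preimages of the skeleta. For the third, the fibres of $B$ have dimension at least $j-p$ over the locus where $\cd Z_\tau=j$.
\end{proof}

\subsection{Flats and cones}

Fix an integer $N\geq1$, which we call the \emph{level}. Let $\cH$ be the dual of the space of forms of degree $N$ on $\bP^M$, with a Hermitian product. Evaluation at $x\in X$ defines a line $\nu(x)\subset\cH$.

\begin{definition}
A finite subset of $X$ is \emph{independent} if its lines $\nu(x)$ are linearly independent. A \emph{circuit} is a minimal dependent set. A \emph{flat} is a subspace $F\subset\cH$ spanned by lines $\nu(x)$, and we put $X_F=\{x\in X\mid\nu(x)\subset F\}$. A \emph{basis} of $F$ is an independent tuple of points spanning $F$. The flat is \emph{free} if $X_F$ is itself an independent set.
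\end{definition}

Any $N+1$ distinct points are independent, as one sees using products of linear forms. Any $N+2$ collinear points form a circuit.

Let $P_x$ be the orthogonal projector onto $\nu(x)$. For a compact semi-algebraic set $Y\subset X$, let $K(Y)$ be the convex cone generated by the $P_x$ with $x\in Y$, with $K(\emptyset)=\{0\}$. If all $a_i>0$, the operator $\sum a_iP_{x_i}$ has trace $\sum a_i$, and its image is the span of the $\nu(x_i)$. By Carath\'eodory's theorem a bounded number of terms suffices, so $K(Y)$ is closed and semi-algebraic. If $Y\neq\emptyset$, then $K(Y)$ is the cone on a compact convex set. It is then homeomorphic to a closed half-space, hence negligible.

Let $K_{\geq p}(Y)$ and $K_{<p}(Y)$ be the open and closed subsets of operators of complex rank $\geq p$ and $<p$. Let $I_p(Y)\subset Y^p$ be the set of independent $p$-tuples. The next lemma says that points of $Y$ beyond the first $p$ do not raise the cohomological dimension.

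\begin{lemma}\label{lem:cone}
For all $p\geq0$ we have $\cd K_{\geq p}(Y)\leq p+\dim I_p(Y)$.
\end{lemma}

\begin{proof}
We argue by induction on $p$, the case $p=0$ being clear. Let $p\geq1$. If $I_p(Y)$ is empty, so is $K_{\geq p}(Y)$. Otherwise $K(Y)$ is negligible, and
\[
\cd K_{\geq p}(Y)=1+\cd K_{<p}(Y).
\]
Filter $K_{<p}(Y)$ by rank. Map the stratum of rank $q<p$ to the Grassmannian by taking images. The fibre over $F$ is $K_{\geq q}(Y\cap X_F)$, while $I_q(Y\cap X_F)$ is the fibre over $F$ of the span map on $I_q(Y)$. By induction and Lemma~\ref{lem:cd}, this stratum has cohomological dimension at most $q+\dim I_q(Y)$. Every independent $q$-tuple in $Y$ extends to an independent $p$-tuple, so this is at most $p-1+\dim I_p(Y)$.
\end{proof}

\subsection{Construction of the resolution}

Let $\cP$ be the real vector space of continuous semi-algebraic sections of $J$. Fix finite-dimensional subspaces $V\subset W\subset\cP$ and a splitting $W=V\oplus V'$. Let $U_V(Y)\subset V$ and $U_W(Y)\subset W$ be the open sets of sections with no singular point on $Y$. We omit $Y$ when $Y=X$. Put
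\[
\Omega=V\times V'\times[0,\infty),\qquad D=\dim\Omega.
\]
To $\omega=(v,v',t)$ we associate the section $s_\omega=v+tv'$ and its set of singular points $\Sing\omega\subset X$. Our resolution is
\[
\cR(Y)=\{(\omega,A)\mid\omega\in\Omega,\ A\in K(Y\cap\Sing\omega)\}.
\]
It is semi-algebraic. It is closed in $\Omega\times K(X)$, because $Y$ is compact, $\fT$ is closed and the trace bounds the coefficients of $A$.

\begin{proposition}\label{prop:duality}
Let $\Omega(Y)=\{\omega\mid Y\cap\Sing\omega=\emptyset\}$. Then $\Omega(Y)\times\{0\}$ is open in $\cR(Y)$ with negligible complement, and for any coefficients
\[
H^{D-i}_c(\cR(Y))\cong H_c^{D-i}(\Omega(Y))\cong H_i(U_W(Y),U_V(Y)).
\]
\end{proposition}

\begin{proof}
The set $\Omega(Y)\times\{0\}$ is the preimage of the open set $\Omega(Y)$. The other fibres of $\cR(Y)\to\Omega$ are negligible cones, so Lemma~\ref{lem:cd} gives the first isomorphism. Now $\Omega(Y)$ is an oriented $D$-manifold with boundary $U_V(Y)\times V'$ and interior homeomorphic to $U_W(Y)\times(0,\infty)$. Hence $\omega\mapsto s_\omega$ is a homotopy equivalence from it to $U_W(Y)$, and from its boundary to $U_V(Y)$. The second isomorphism is Poincar\'e--Lefschetz duality.
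\end{proof}

\section{Cohomology groups of the strata}\label{sec:strata}

We filter $\cR=\cR(X)$ by the closed subsets on which $A$ has rank at most $p$. The stratum of rank $p$ maps to the space of $p$-dimensional flats, and we denote by $\cR_F$ the fibre over $F$. Contributions of families of flats are taken with respect to this map. By Lemma~\ref{lem:cd}, a bound on all contributions also bounds the cohomological dimension of any union of consecutive strata.

We say that $V$ \emph{interpolates} on a finite set $B$ if the evaluation $V\to J_B$ is onto. In this section we assume that $V$ interpolates on all independent sets.

\begin{lemma}\label{lem:free}
If $V$ interpolates on $B$, then $\{\omega\mid B\subset\Sing\omega\}$ is negligible. In particular $\cR_F$ is negligible for every free flat $F$.
\end{lemma}

\begin{proof}
Choose a linear map $\theta\colon V'\to V$ with $\theta(v')|_B=v'|_B$. The change of variable $v\mapsto v+t\theta(v')$ identifies the set in question with
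\[
\{v\in V\mid v\text{ is singular on }B\}\times V'\times[0,\infty).
\]
If $F$ is free and $B=X_F$, the projectors $P_x$ for $x\in B$ are linearly independent. So $\cR_F$ is the product of this set with $(0,\infty)^B$.
\end{proof}

Define the \emph{weight} of a semi-algebraic set $\cB\subset X^p$ by
\[
w(\cB)=p(\rk J-1)-\dim(\fT^p|_\cB).
\]
The weight of a finite union is the minimum of the weights, and
\begin{equation}\label{eq:weight}
w(\cB)\geq p(e-1),\qquad w(\cB\times X)=w(\cB)+e-1.
\end{equation}
If the fibres of $\fT$ have codimension at least $c$, then also
\begin{equation}\label{eq:weightc}
w(\cB)\geq p(c-1)-\dim\cB.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $\Phi$ be a semi-algebraic family of $p$-dimensional flats, and let $\cB\subset X^p$ be the set of their bases. Then $\con(\Phi)\leq D-w(\cB)$.
\end{lemma}

\begin{proof}
Let $Y_\Phi=\{(\omega,B)\in\Omega\times\cB\mid B\subset\Sing\omega\}$, and let $Y_F\subset Y_\Phi$ be the part where $B$ spans $F$. The fibre of $\cR_F\to\Omega$ over $\omega$ is $K_{\geq p}(X_F\cap\Sing\omega)$. Lemmas~\ref{lem:cone} and~\ref{lem:cd} give $\cd\cR_F\leq p+\dim Y_F$, and then $\con(\Phi)\leq p+\dim Y_\Phi$. By interpolation, the evaluation map $Y_\Phi\to\fT^p|_\cB$ has fibres of dimension $D-p\rk J$.
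\end{proof}

Let $\cC_q\subset X^q$ be the constructible set of independent $q$-tuples that can be completed to a circuit by adding one point. It is empty for $q\leq N$.

\begin{proposition}\label{prop:bound}
Let $w_0=\min_q w(\cC_q)$. Every family of flats has contribution at most $D-w_0$. Consequently $H_i(U_W,U_V)=0$ for $i<w_0$.
\end{proposition}

\begin{proof}
Free flats do not contribute, by Lemma~\ref{lem:free}. If $B$ is a basis of a flat $F$ that is not free, there is a point $x\in X_F-B$, and $B\cup\{x\}$ contains a circuit through $x$. Up to reordering, $B$ therefore lies in some $\cC_q\times X^{p-q}$. We conclude by \eqref{eq:weight}, Lemma~\ref{lem:weight} and Proposition~\ref{prop:duality}.
\end{proof}

\section{The geometry of circuits}\label{sec:circuits}

\subsection{Growth of the Hilbert function}

Let $S\subset X$ be a circuit, and work in an affine chart of $\bP^M$ containing it. Let $\cA_t\subset\bC^S$ be the space of restrictions of polynomials of degree at most $t$. Then $\cA_N$ is the hyperplane defined by a relation $\sum_{y\in S}\lambda_yf(y)=0$, with all $\lambda_y\neq0$. Call an affine function $u$ \emph{generic} if it is non-constant on $S$ and
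\[
\sum_{y\in S'}\lambda_yu(y)^N\neq0\quad\text{for all }\emptyset\neq S'\subsetneq S.
\]
This open condition is non-empty. Indeed $S'$ is independent, and the $N$-th powers of affine functions span the polynomials of degree at most $N$.

For subspaces $E,E'\subset\bC^S$, let $EE'$ be the span of the pointwise products. We use the linear Kneser theorem of Mirandola and Z\'emor \cite[Theorem 3.3]{MZ15}. It states that for non-zero $E$ and $E'$,
\[
\dim_\bC EE'\geq\dim_\bC E+\dim_\bC E'-\dim_\bC\{h\in\bC^S\mid hEE'\subset EE'\}.
\]

\begin{lemma}\label{lem:growth}
Let $E\subset\cA_1$ contain $1$ and a generic function $u$. If $a+a'\leq N$, then $\dim_\bC E^{a+a'}\geq\dim_\bC E^a+\dim_\bC E^{a'}-1$. In particular, a non-collinear circuit has at least $2N+2$ points.
\end{lemma}

\begin{proof}
The stabiliser of $E^{a+a'}$ is a unital subalgebra of $\bC^S$. If it is not $\bC$, it contains the indicator function $h$ of a non-empty proper subset. Then $h$ also stabilises $E^N$, so $hu^N\in\cA_N$, contradicting genericity. The inequality now follows from Kneser's theorem. If $S$ is not collinear, then $\dim_\bC\cA_1\geq3$, whence $|S|-1=\dim_\bC\cA_N\geq2N+1$.
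\end{proof}

\subsection{A dimension estimate}

\begin{proposition}\label{prop:dim}
Put $R=(2n-1)(N-1)+2$. Then $\dim\cC_q\leq(2n+1)q-R$ for all $q$.
\end{proposition}

\begin{proof}
For a constructible subset of $\cC_q$ of complex codimension $\gamma$ in $X^q$, we must show that $q+2\gamma\geq R$. Since $q\geq N+1$, this is clear if $n=1$ or $N=1$. We assume $n,N\geq2$.

Collinear circuits have $q=N+1$. The first two points determine the line, so these tuples have complex dimension at most $2n+N-1$. Thus $\gamma\geq(n-1)(N-1)$, which is the required inequality.

The non-collinear circuits $S=(y_1,\dots,y_q,x)$ form a finite union of smooth irreducible locally closed subvarieties $\cD\subset X^{q+1}$. Fix one, and let $\gamma$ be the complex codimension of its image in $X^q$. We bound its tangent space as in Terracini's lemma. Near a point $S$ of $\cD$ there are nowhere vanishing holomorphic functions $\alpha_i$ on $\cD$ with $f(x)=\sum_i\alpha_if(y_i)$ for all $f$ of degree at most $N$. A tangent vector to $\cD$ therefore satisfies
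\[
df_x(\dot x)-\sum_i\dot\alpha_if(y_i)-\sum_i\alpha_i\,df_{y_i}(\dot y_i)=0\quad\text{for all such }f.
\]
This is a linear system in the $n+q(n+1)$ unknowns $\dot x,\dot\alpha_i,\dot y_i$. Its rank is the complex rank $h$ of the map sending $f$ to its $1$-jets along $X$ at the points of $S$. Hence $\dim_\bC\cD\leq n+q(n+1)-h$, and so
\begin{equation}\label{eq:terracini}
q+\gamma\geq h-n.
\end{equation}

Choose affine functions $u_1,\dots,u_n$ that are local coordinates on $X$ at every point of $S$, with $u_1$ generic and $1,u_1,u_2$ linearly independent on $S$. Let $E_j\subset\cA_1$ be spanned by $1,u_1,\dots,u_j$. If $f$ is a polynomial of degree at most $N$ in $u_1,\dots,u_j$, then $\partial_if=0$ for $i>j$, while $\partial_jf|_S$ can be any element of $E_j^{N-1}$. Counting the constants as well, and using Lemma~\ref{lem:growth}, we get
\begin{equation}\label{eq:h}
h\geq1+\sum_{j=1}^n\dim_\bC E_j^{N-1}\geq1+N+(n-1)(2N-1)=R+n-1.
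\end{equation}
So $q+\gamma\geq R-1$, which suffices if $\gamma\geq1$.

Suppose that $\gamma=0$, and recall that $q\geq2N+1$. If $n=N=2$, then $q\geq5=R$. Otherwise $\binom{N-1+n}{n}\geq2N$. The conditions on the $u_j$ are open in $S$, so we may move $S$ in $\cD$ until $(y_1,\dots,y_q)$ is a general point of $X^q$. Then
\[
\dim_\bC E_n^{N-1}\geq\min\left(q,\tbinom{N-1+n}{n}\right)\geq2N.
\]
This improves \eqref{eq:h} by one, and \eqref{eq:terracini} gives $q\geq R$.
\end{proof}

\subsection{Small circuits lie on curves}

The following is a variant of Banerjee's Cayley--Bacharach theorem \cite[Theorem 1.13]{Ban24}. We give a direct proof.

\begin{proposition}\label{prop:curves}
For every integer $a\geq1$ there is a constant $b$, depending only on $a$ and $X\subset\bP^M$, with the following property. If $N\geq b$, then every circuit $S$ with $|S|\leq aN$ lies on a union of integral curves $C\subset X$ of total degree at most $b$, each satisfying $|S\cap C|\geq N\deg C-b$.
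\end{proposition}

\begin{proof}
Fix $t$ with $\binom{t+2}2>2at+1$, put $\beta=t^n\deg X$, and assume $N\geq\beta$. By Lemma~\ref{lem:growth},
\[
\lfloor N/t\rfloor(\dim_\bC\cA_t-1)\leq\dim_\bC\cA_N-1\leq aN,
\]
so $\dim_\bC\cA_t\leq2at+1$. Let $Z\subset X$ be the common zero set of the forms of degree $t$ vanishing on $S$. The Hilbert function of $Z$ in degree $t$ is $\dim_\bC\cA_t<\binom{t+2}2$, so $\dim_\bC Z\leq1$. By B\'ezout's inequality, the degrees of the irreducible components of $Z$ add up to at most $\beta$.

Choose a minimal collection of components covering $S$, and let $C$ be one of them. Some $y\in S\cap C$ lies on none of the others. There is a form of degree $\beta$ vanishing on the others but not at $y$. Multiplying the relation $\lambda$ by it shows that $S\cap C$ fails to impose independent conditions in degree $m=N-\beta$. In particular $C$ is a curve, of degree $\delta\leq\beta$ say.

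A general linear map to $\bP^2$ is birational on $C$ and injective on $S$. It sends $S\cap C$ to a subset $S'$ of an integral plane curve $C'$ of degree $\delta$, and $S'$ is still dependent in degree $m$. Thus $H^1(C',\mathcal I_{S'}(m))\neq0$. Serre duality gives a non-zero, hence injective, map $\mathcal I_{S'}(m)\to\cO_{C'}(\delta-3)$. Comparing Euler characteristics yields $m\delta-|S'|\leq\delta(\delta-3)$. So $|S\cap C|\geq N\delta-2\beta^2$.
\end{proof}

\section{Comparison of holomorphic and continuous sections}\label{sec:comparison}

We return to the setting of Theorem~\ref{thm:main}. From now on $V\subset\cP$ is the space of jets of holomorphic sections of $\cE$, so that $U_V=\Ghol(\cE)$. The level is $N=\lfloor\frac{d-r}{r+1}\rfloor$.

\begin{lemma}\label{lem:interp}
Let $F$ be a flat and $x\notin X_F$. The elements of $V$ vanishing on $X_F$ take every value in the fibre of $J$ at $x$. In particular, $V$ interpolates on all independent sets.
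\end{lemma}

\begin{proof}
There is a form $f$ of degree $N$ vanishing on $X_F$ but not at $x$. Since $d-N(r+1)\geq r$, the sections $s$ of $\cF\otimes\cL^{d-N(r+1)}$ realise all $r$-jets at $x$. The same is then true of the sections $f^{r+1}s$, whose $r$-jets vanish on $X_F$.
\end{proof}

\begin{lemma}\label{lem:colim}
The homology of $\Gcon(J)$ is the colimit of the homology of $U_W$ over the finite-dimensional subspaces $W\subset\cP$.
\end{lemma}

\begin{proof}
The space $\cP$ spans every fibre of $J$ and is a module over the continuous semi-algebraic functions on $X$. By the Stone--Weierstrass theorem, it is dense in the Banach space of continuous sections. The subset $\Gcon(J)$ of that Banach space is open. After subdivision, a map from a finite simplicial complex to $\Gcon(J)$ is therefore linearly homotopic to a simplexwise affine map with vertices in $\cP$. If a subcomplex already maps to some $U_W$, we keep its vertices, and its homotopy stays in $U_W$. This gives surjectivity and injectivity.
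\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:interp} and~\ref{lem:colim} and Proposition~\ref{prop:bound}, we have $\kappa\geq\min_{q\geq N+1}w(\cC_q)$.

For (1), combine \eqref{eq:weightc} with Proposition~\ref{prop:dim}:
\[
w(\cC_q)\geq q(c-2n-2)+R\geq(N+1)(c-2n-2)+R=(c-3)(N+1)-4(n-1).
\]

For (2), we may assume that $N$ is large, by increasing the constant. If $q\geq\sigma N$, then $w(\cC_q)\geq\sigma N$ by \eqref{eq:weight}. Otherwise apply Proposition~\ref{prop:curves} with $a=\sigma$, and call its constant $b_1$. Every tuple in $\cC_q$ has $m_\delta=N\delta-b_1-1$ of its points on an integral curve $C$ of some degree $\delta\leq b_1$. Such curves are parametrised by finitely many Chow varieties, of dimension at most $b_2$ say. For each of them $\dim\fT|_C\leq\rk J-1-\sigma/\delta$. The set of $m_\delta$-tuples lying on one of these curves thus has weight at least
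\[
m_\delta\sigma/\delta-b_2\geq\sigma N-\sigma(b_1+1)-b_2.
\]
By \eqref{eq:weight}, the remaining points do not lower the weight.
\end{proof}

To compute $\kappa$ exactly, it will help to use a single space $W$. Embed $\bP^M$ in the Hermitian matrices by orthogonal projectors. Let $W_k$ be spanned by the products of elements of $V$ with real polynomials of degree at most $k$ in the matrix entries.

\begin{lemma}\label{lem:Wk}
The space $W_k$ interpolates on all sets that are independent at level $k$, and $H_i(U_{W_k},U_V)\cong H_i(\Gcon(J),U_V)$ for $i<k$.
\end{lemma}

\begin{proof}
For a form $f$ of degree $k$, the function $|f(z)|^2/|z|^{2k}$ is such a polynomial. As $V$ spans every fibre of $J$, the first claim follows. Now apply Proposition~\ref{prop:bound} at level $k$ with $W_k$ in place of $V$. By \eqref{eq:weight} and Lemma~\ref{lem:colim}, we get $H_i(\Gcon(J),U_{W_k})=0$ for $i\leq k$.
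\end{proof}

\section{Applications}\label{sec:applications}

In this section $\fT$ is the zero section and $c=\rk J\geq2n+2$. We assume that the projective variety $G$ of lines in $X$ is non-empty, and put $g=\dim_\bC G$. We also assume $N\geq\deg X$, so that a line meeting $X$ in $N+2$ points is contained in $X$. We take $W=W_k$ with $k=c(d+2)$. By Lemma~\ref{lem:Wk} and Proposition~\ref{prop:duality}, we have $\kappa=D-\cd\cR$ whenever the right-hand side is less than $k$. This will be the case for the values found below.

\subsection{Reduction to lines}

A line $\ell\subset X$ spans a flat $F$ of dimension $N+1$ with $X_F=\ell$. We write $\cR_\ell$ for $\cR_F$, and $\cR_G\to G$ for the union of these spaces.

\begin{lemma}\label{lem:survive}
If every family of flats has contribution at most $\cd\cR_G$, then $\cd\cR=\cd\cR_G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:growth}, the flats of dimension at most $N+1$ are free or spanned by lines. By Lemma~\ref{lem:free}, the closed subset of $\cR$ of rank at most $N+1$ has the same compactly supported cohomology as $\cR_G$. Its complement has cohomological dimension at most $\cd\cR_G$. Apply Lemma~\ref{lem:cd}(1).
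\end{proof}

\begin{lemma}\label{lem:lines}
Suppose that $\cd\cR_\ell\leq D-\mu$ for all $\ell\in G$. Then every family of flats has contribution at most
\[
D-\min\big(\mu-2g,\ 2(c-3)N-b\big),
\]
where $b$ depends only on $X$, $\cL$ and $c$. The same holds with rational coefficients.
\end{lemma}

\begin{proof}
Call a flat $F$ \emph{simple} if $X_F=\ell\sqcup T$, with $\ell$ a line and $T$ finite, and $F$ is the direct sum of the span of $\ell$ and the $\nu(x)$ for $x\in T$. For such a flat,
\[
\cR_F\cong\{(\omega,A)\in\cR_\ell\mid s_\omega|_T=0\}\times(0,\infty)^T.
\]
By Lemma~\ref{lem:interp}, some subspace $V_T\subset V$ vanishes on $\ell$ and maps isomorphically to $J_T$. Translation by $V_T$ identifies $\cR_\ell$ with the product of $V_T$ and the first factor above. Hence $\cd\cR_F\leq D-\mu-(c-1)|T|$. The simple flats with given $|T|$ form a family of dimension at most $2g+2n|T|$, so they contribute at most $D-\mu+2g$.

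Now let $B$ be a basis of a flat $F$ that is neither free nor simple. We may assume that $N$ is large, since contributions never exceed $D$. Bases with at least $2(c-3)N$ points have weight at least $2(c-3)N$, so we assume $|B|<2(c-3)N$. For $x\in X_F-B$, let $S_x$ be the circuit contained in $B\cup\{x\}$. These circuits do not all lie on one line, as $F$ is not simple. So either two of them lie on different lines, or one of them is not collinear. In both cases $B$ has $2N+1$ points on a curve of bounded degree; in the second case we use Lemma~\ref{lem:growth} and Proposition~\ref{prop:curves}. Such curves form a bounded family. By \eqref{eq:weight} and \eqref{eq:weightc}, these bases have weight at least $(2N+1)(c-3)-O(1)$, and Lemma~\ref{lem:weight} applies.
\end{proof}

When $X=\bP^n$ and $\cE$ is a sum of copies of $\cO(d)$, we make all choices invariant under the unitary group. Then $\cR_G$ is a fibre bundle over $G$, a simply connected closed manifold of dimension $4(n-1)$. The Leray spectral sequence gives
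\begin{equation}\label{eq:homogeneous}
\cd\cR_G=\cd\cR_\ell+4(n-1).
\end{equation}

\subsection{The contribution of a line}

The strata of $\cR(\ell)$ of rank at most $N$ are negligible, so $\cR_\ell$ and $\cR(\ell)$ have the same compactly supported cohomology. By Proposition~\ref{prop:duality}, we may compute it using level $k$ instead of level $N$. \emph{From now on, cones and ranks refer to level $k$.}

For $j\leq k$, the operators of rank $j$ in $K(\ell)$ form a connected $3j$-manifold $\cM_j$: the space of $j$-element subsets $S\subset\ell$ with positive weights. As $V$ interpolates on any $N+1$ points, the strata of rank at most $N+1$ are negligible by Lemma~\ref{lem:free}. Let $\cZ$ be the part of rank at least $N+2$, and let $\cZ_G\to G$ be the family of these spaces as $\ell$ varies. Each step above removed a negligible closed subset, so Lemma~\ref{lem:cd} lets us repeat it over $G$. We obtain
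\[
H^*_c(\cR_\ell)\cong H^*_c(\cZ),\qquad H^*_c(\cR_G)\cong H^*_c(\cZ_G).
\]

Split $\cZ$ into the closed part $\cZ^0$ where $t=0$ and the open part $\cZ^+$ where $t>0$. Subscripts will indicate ranks. Let $N+2\leq j\leq k$. Since $W$ interpolates on $j$ points, $\cZ^+_j$ is a vector bundle over $\cM_j\times(0,\infty)$. If $V\to J_S$ has the same real rank $\rho_j$ for all $j$-element subsets $S\subset \ell$, then $\cZ^0_j$ is a vector bundle over $\cM_j$. Projecting to $\Omega$ and applying Lemmas~\ref{lem:cone} and~\ref{lem:cd}, we find
\begin{equation}\label{eq:tails}
\begin{aligned}
\cd\cZ^+_{\geq j}&\leq\dim\cZ^+_j=D-(c-3)j,\\
\cd\cZ^0_{\geq j}&\leq\dim\cZ^0_j=D-1-\rho_j+3j.
\end{aligned}
\end{equation}

\subsection{Maps between projective spaces}

\begin{theorem}\label{thm:maps}
Let $X=\bP^n$, $r=0$ and $\cE=\cO(d)^{\oplus(m+1)}$, with $m\geq n$ and $d\geq1$. Then $\kappa=(2m-1)(d+1)-4(n-1)$. Thus equality holds in Theorem~\ref{thm:main}(1).
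\end{theorem}

\begin{proof}
Here $N=d$ and $c=2m+2$. A section vanishing at $d+2$ points of $\ell$ vanishes on $\ell$. So $\cZ^0$ is the product of $K_{\geq d+2}(\ell)$ with a vector space of dimension $D-1-c(d+1)$. The space $K_{<d+2}(\ell)$ is the union of the open manifold $\cM_{d+1}$ and a closed set of dimension $3d$. Its cohomology modulo $2$ is therefore non-zero in the top degree $3d+3$. Since $K(\ell)$ is negligible, $\cd K_{\geq d+2}(\ell)=3d+4$, and
\[
\cd\cZ^0=D-(c-3)(d+1).
\]
This exceeds $\cd\cZ^+$ by \eqref{eq:tails}, so it equals $\cd\cR_\ell$. By \eqref{eq:homogeneous},
\[
\cd\cR_G=D-(c-3)(d+1)+4(n-1).
\]
The proof of Theorem~\ref{thm:main}(1) bounds all contributions by this same number, and Lemma~\ref{lem:survive} concludes.
\end{proof}

To deduce Theorem~\ref{thm:intromaps}, note that $U_V\to\mathrm{Hol}_d(\bP^n,\bP^m)$ is a principal $\bC^\times$-bundle. Likewise $\Gcon(\cE)\to\mathrm{Map}_d(\bP^n,\bP^m)$ is a principal bundle for the group $\mathrm{Map}(\bP^n,\bC^\times)\simeq\bC^\times$, by \cite[Proposition 2.6]{CS84}. By the relative Gysin sequence, the two pairs have their first non-zero homology in the same degree.

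\begin{remark}
Some hypothesis on the fibres of $\fT$ is needed in Theorem~\ref{thm:main}(1). Keep the bundle above, but let $\fT$ be the zero section over a single line, so that $e=2m$. Restriction to that line reduces us to the case $n=1$, and $\kappa=(e-1)(N+1)$. The slope in \cite{Aum25} is thus optimal among all admissible conditions.
\end{remark}

\subsection{Smooth hypersurfaces}

Let $\cE=\cL^d$ and $r=1$, so that $c=2n+2$ and $N=\lfloor\frac{d-1}2\rfloor$.

\begin{theorem}\label{thm:hyp}
Let $d$ be sufficiently large in terms of $X$ and $\cL$.
\begin{enumerate}
\item If $n\geq3$ and the variety of lines in $X$ is non-empty of complex dimension $g$, then
\[
\kappa=(2n-1)N+(-1)^d+4(n-1)-2g.
\]
\item If $X=\bP^2$ and $\cL=\cO(1)$, then $3N-1\leq\kappa\leq3N+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S\subset\ell$ have $j$ points, with $N+2\leq j\leq d$. Restricting jets to $\ell$ maps $J_S$ onto $H^0(\cO_{2S}(d))$. The kernel consists of the normal derivatives and has complex dimension $(n-1)j$. It lies in the image of $V$: use products of a linear form vanishing on $\ell$ with a form of degree $d-1$. Since $2j>d+1$, the space $H^0(\cO_\ell(d))$ injects into $H^0(\cO_{2S}(d))$. Hence $\rho_j=2(d+1)+2(n-1)j$, and the cokernel of $V\to J_S$ is
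\[
Q_S=H^1(\ell,\cO(d)(-2S)).
\]
By \eqref{eq:tails}, we have $\cd\cZ^0_{\geq j}\leq\dim\cZ^0_j=D-\mu_j$, where $\mu_j=2d+3+(2n-5)j$.

(1) Put
\[
\mu=\mu_{N+2}=(2n-1)N+(-1)^d+4(n-1).
\]
We have $\mu_{N+3}>\mu$ because $n\geq3$, and $(2n-1)(N+2)>\mu$ because $4(N+2)\geq2d+4$. So the closed subset $\cZ^0_{N+2}\subset\cZ$ is a connected manifold of dimension $D-\mu$, and its complement has smaller cohomological dimension. In particular $\cd\cR_\ell\leq D-\mu$ and $\cd\cR_G\leq D-\mu+2g$.

As $\ell$ varies, these manifolds form a fibre bundle over $G$ that is closed in $\cZ_G$. Its compactly supported cohomology modulo $2$ in degree $D-\mu+2g$ is $H^{2g}(G;\bF_2)$. This group is non-zero, because $G$ is a complex projective variety of dimension $g$. Lemma~\ref{lem:cd} now gives $\cd\cR_G=D-\mu+2g$. For large $d$ we have $\mu-2g\leq2(2n-1)N-b$, so Lemmas~\ref{lem:lines} and~\ref{lem:survive} yield $\kappa=\mu-2g$.

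(2) The lower bound is Example~\ref{ex:hyp}. Put $j=N+2$ and $i=D-3j$. We claim that $H^i_c(\cZ;\bF_2)\neq0$. Granting this, $\cd\cR_\ell=D-\mu$ for some $\mu\leq3N+6$. Then \eqref{eq:homogeneous} and Lemmas~\ref{lem:lines} and~\ref{lem:survive} give $\kappa=\mu-4\leq3N+2$ for large $d$.

To prove the claim, we work modulo $2$. The space $\cZ^+_j$ is a connected $i$-manifold. By \eqref{eq:tails}, the generator $\xi$ of $H^i_c(\cZ^+_j)$ lifts to $H^i_c(\cZ^+)$. Extending this lift by zero gives a class on $\cZ$, whose restriction to $\cZ_j$ is the extension by zero of $\xi$. It thus suffices to show that the connecting map
\[
H^{i-1}_c(\cZ^0_j)\longrightarrow H^i_c(\cZ^+_j)
\]
vanishes. On $\cZ^+_j$, the section $v'$ maps to zero in $Q_S$. The closure of $\cZ^+_j$ therefore meets $\cZ^0_j$ inside the subbundle defined by this condition, whose quotient bundle is $Q$. The connecting map factors through restriction to that subbundle. Under the Thom isomorphisms, this restriction is multiplication by the Euler class of $Q$.

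The universal divisor on $\ell\times\mathrm{Sym}^j\ell=\bP^1\times\bP^j$ has bidegree $(j,1)$. Hence $Q$ is pulled back from the bundle $\cO(-2)^{\oplus(2j-d-1)}$ on $\bP^j$. This bundle has positive rank and even Euler class, which proves the claim.
\end{proof}

\subsection{Rational cohomology}\label{sec:rational}

The classes found above disappear with rational coefficients, and this doubles the range.

\begin{proof}[Proof of Theorem~\ref{thm:introQ}]
We use rational coefficients, take $X=\bP^n$, and may assume that $d$ is large. The group $H^{*+j}_c(\cM_j)$ is the sign-isotypic part of the compactly supported cohomology of the ordered configuration space of $\ell$. The diagonals of $\ell^j$ do not contribute to that part, so it equals $\Lambda^jH^*(\ell)$. This vanishes for $j\geq3$, as observed in \cite{Vas99}.

The vector bundles $\cZ^+_j$ and $\cZ^0_j$ are orientable, being kernels of surjections from trivial bundles to complex ones. So $\cZ^+_j$ is negligible for $j<k$, and $\cZ^0_j$ is negligible for $j<d$. By \eqref{eq:tails}, we get $\cd\cZ^+\leq D-(c-3)k$.

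A form of degree $d$ that is singular at $d$ points of $\ell$ is singular along $\ell$. So $\cZ^0_{\geq d}$ is the product of $K_{\geq d}(\ell)$ with a vector space of dimension $D-1-2(nd+1)$. Moreover
\[
\cd K_{\geq d}(\ell)=1+\cd K_{<d}(\ell)\leq7,
\]
as only the ranks $0$, $1$ and $2$ contribute. Thus Lemma~\ref{lem:lines} applies with $\mu=2nd-4$. The jet map is therefore a rational homology isomorphism in degrees $*<(2n-1)d-b(n)$. By \cite[Theorem 8.2]{Aum25}, the rational cohomology of its target is the exterior algebra on classes of degrees $1,3,\dots,2n+1$, which is that of $\mathrm{GL}_{n+1}(\bC)$.
\end{proof}

\end{document}
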